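\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ev}{ev}

\title{Displacement convexity\\ of generalized relative entropies\\ via a linear Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

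\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ohta and Takatsu's theorem that the displacement $K$-convexity
of the $\varphi$-relative entropies on a weighted Riemannian manifold
is equivalent to $\Ric_N \ge 0$ together with the $K$-convexity of the potential.
The main step is to solve $\Delta^{\omega}w=\mathrm{const}$ with an interpolated Kantorovich potential
as boundary value, and to sort the transport geodesics according to whether $w$ lies above or below that potential.
Only Jacobians of smooth maps occur, so that optimal transport maps, Alexandrov's theorem
and the Monge--Amp\`ere equation are not needed.
The same argument covers singular measures, noncompact manifolds and negative $N$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sc:intro}

This article is concerned with the main theorem of Ohta and Takatsu's paper \cite{OT2}
on generalized relative entropies.
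We prove it in full by an argument which avoids the differentiability theory of optimal transport.

Following McCann~\cite{Mc1}, one calls a functional on probability measures \emph{displacement $K$-convex}
if it is $K$-convex along geodesics of the Wasserstein distance $W_2$.
On a Riemannian manifold this property reflects the curvature.
By the work of Cordero-Erausquin, McCann and Schmuckenschl\"ager~\cite{CMS},
von Renesse and Sturm~\cite{vRS}, Sturm~\cite{St1}, \cite{St2} and Lott and Villani~\cite{LV},
lower Ricci curvature bounds are characterized by convexity properties of entropies.

Ohta and Takatsu considered a weighted manifold $(M,\omega)$ with a potential $\Psi$,
and associated an entropy $H_{\varphi}$ to each suitable non-decreasing function $\varphi$.
For $\varphi_m(s)=s^{2-m}$ and $m=(N-1)/N$, they showed in \cite{OT1} that $H_{\varphi_m}$
is displacement $K$-convex if and only if $\Ric_N \ge 0$ and $\Hess\Psi \ge K$.
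Here $N$ may be negative (see also \cite{Oh}).
Their theorem \cite[Theorem~5.7]{OT2} adds a third equivalent condition, the displacement $K$-convexity of
all $H_{\varphi}$ with $\varphi$ of order at most $2-m$.

Their proof, like the others cited above, differentiates the optimal transport map.
One needs the existence of this map and the semi-convexity of its potential (\cite{Mc2}, \cite{FG}),
the almost everywhere second differentiability of semi-convex functions,
the fact that the map avoids the cut locus (\cite{CMS}),
and the change of variables formula for such nonsmooth maps (\cite[Chapter~11]{Vi}).
Singular measures then require a separate decomposition of the coupling.
The Eulerian method of Otto and Westdickenberg~\cite{OW} and Daneri and Savar\'e~\cite{DS}
does without the map.
It works on compact manifolds, and relies instead on smooth solutions of nonlinear diffusion equations
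and on approximation in the Wasserstein space.
\medskip

In this article, we replace all this with one linear Dirichlet problem.
Take a compact family of transport geodesics whose positions at time $t$ lie in an open set $O$.
Kantorovich duality gives a continuous function $a$ which, at each of these positions,
is touched from above by a paraboloid centered at the starting point,
and from below by a paraboloid centered at the end point.
For a suitable constant $c$, we solve
\[ \Delta^{\omega}w=c \quad \text{in}\ O, \qquad w=a \quad \text{on}\ \del O. \]
If a geodesic is in $\{w \ge a\}$ at time $t$, then a vertical translate of its upper paraboloid
touches $w$ at a point of $\{w \ge a\}$.
Hence its starting point is in the image of this set under the \emph{smooth} map $\exp(-t\nabla w)$.
Otherwise its end point is in the image of $\{w<a\}$ under $\exp((1-t)\nabla w)$.
At the touching points the Jacobians are bounded in terms of $c$, and the two sets are disjoint.
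This gives the sharp bound on the interpolated density (Theorem~\ref{th:dens}),
and the convexity of every $H_{\varphi}$ follows by integration.

Touching by paraboloids is the Alexandrov--Bakelman--Pucci (ABP) method,
brought to manifolds by Cabr\'e~\cite{Ca1} and to weighted manifolds by Wang and Zhang~\cite{WZ}.
Combined with a linear Neumann problem, it yields isoperimetric and Sobolev inequalities
(Cabr\'e~\cite{Ca2}, Brendle~\cite{Br}).
Han~\cite{Ha} went in the direction opposite to ours, deriving ABP estimates from displacement convexity.
The Jacobian estimates of Section~\ref{sc:Jac} are those of this literature,
and the density bound itself is known for absolutely continuous measures (\cite{CMS}, \cite{St2}, \cite{Oh}).
Recovering entropy inequalities from volume estimates by non-branching is also a known device
(see Magnabosco, Portinale and Rossi~\cite{MPR}).
What we have not found elsewhere is the above Dirichlet problem and the splitting by the sign of $w-a$.

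The article is organized as follows.
Section~\ref{sc:pre} contains the definitions and the textbook results that we use.
No result of \cite{OT1} or \cite{OT2} is assumed.
We estimate smooth Jacobians in Section~\ref{sc:Jac} and prove the density bound in Section~\ref{sc:dens}.
The main theorem (Theorem~\ref{th:main}) is stated and proved in Section~\ref{sc:main}.

\section{Preliminaries}\label{sc:pre}

\subsection{Weighted Riemannian manifolds}

Let $(M,g)$ be a complete connected Riemannian manifold without boundary, of dimension $n \ge 2$
and with distance $d$, and let $\omega=e^{-f}\vol_g$ with $f \in C^{\infty}(M)$.
We fix
\[ N \in (-\infty,-1] \cup [n,\infty), \qquad m:=\frac{N-1}{N} \in (0,2]. \]
Put $\Delta^{\omega}w:=\Delta w-\langle \nabla f,\nabla w \rangle$ and, for $\bv \in TM$,
\[ \Ric_{\infty}(\bv):=\Ric_g(\bv,\bv)+\Hess f(\bv,\bv), \qquad
 \Ric_N(\bv):=\Ric_{\infty}(\bv)-\frac{Df(\bv)^2}{N-n}. \]
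For $N=n$, the last fraction is $0$ if $Df(\bv)=0$ and $\infty$ otherwise.
For a continuous function $\Psi$ and an open set $U$, we write $\Hess\Psi \ge K$ on $U$ if
\begin{equation}\label{eq:Psi}
\Psi\big( \gamma(t) \big) \le (1-t)\Psi\big( \gamma(0) \big)+t\Psi\big( \gamma(1) \big)
 -\frac{K}{2}(1-t)t\, d\big( \gamma(0),\gamma(1) \big)^2
\end{equation}
for all minimal geodesics $\gamma:[0,1] \lra U$ and $t \in [0,1]$.

Besides the variation formulas for geodesics and the area formula for smooth maps,
we need the solvability of the classical Dirichlet problem.

\begin{theorem}[{\cite[Theorems~6.13, 6.17]{GT}}]\label{th:Dir}
Let $O$ be an open set with smooth boundary, relatively compact in a coordinate chart.
For $c \in \R$ and $a \in C(\del O)$, there is $w \in C^{\infty}(O) \cap C(\overline{O})$
with $\Delta^{\omega}w=c$ in $O$ and $w=a$ on $\del O$.
\end{theorem}

\subsection{Wasserstein geometry}\label{ssc:wass}

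Denote by $\cP^2(M)$ the set of Borel probability measures with finite second moment.
For $\mu_0,\mu_1 \in \cP^2(M)$, $W_2(\mu_0,\mu_1)^2$ is the infimum of $\int d^2 \,d\pi$
over their couplings $\pi$, and a minimizer is called \emph{optimal}.

\begin{theorem}[Kantorovich duality, {\cite[Theorems~4.1, 5.10]{Vi}}]\label{th:Kan}
Any $\mu_0,\mu_1 \in \cP^2(M)$ have an optimal coupling.
For each optimal coupling $\pi$, there are $\psi_0,\psi_1:M \lra \R \cup \{-\infty\}$ such that
$\psi_0(x)+\psi_1(y) \le d(x,y)^2/2$ for all $x,y \in M$, with equality $\pi$-a.e.
\end{theorem}

Let $\Gamma(M)$ be the space of minimal geodesics $\gamma:[0,1] \lra M$ with the uniform distance.
Its bounded closed subsets are compact.
We put $\ev_t(\gamma):=\gamma(t)$ and $E_t:=\ev_t(E)$ for $E \subset \Gamma(M)$.
A probability measure $\Pi$ on $\Gamma(M)$ is an \emph{optimal plan} from $\mu_0$ to $\mu_1$
if $(\ev_0 \times \ev_1)_{\sharp}\Pi$ is an optimal coupling of them.
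Then $\mu_t:=(\ev_t)_{\sharp}\Pi$ satisfies $W_2(\mu_s,\mu_t) \le |s-t|W_2(\mu_0,\mu_1)$,
so that $(\mu_t)_{t \in [0,1]}$ is a minimal geodesic.
To construct plans, we use the fact that a continuous map from a compact metric space
(hence also from a $\sigma$-compact one) onto a metric space has a Borel right inverse (\cite{FM}).

Let $\mu=\rho\omega+\mu^s$ be the Lebesgue decomposition of $\mu \in \cP^2(M)$.
We always choose the Borel function $\rho:M \lra [0,\infty]$ so that
\emph{$\mu^s$ is concentrated on the $\omega$-null set $\{\rho=\infty\}$},
and call it the \emph{density} of $\mu$.
Note that $\rho>0$ $\mu$-a.e., and that $\mu[X] \le \alpha\,\omega[X]$ if $\rho \le \alpha<\infty$ on $X$.

\subsection{$\varphi$-relative entropy}

We recall the definitions of \cite{OT2}.
For a continuous non-decreasing function $\varphi:(0,\infty) \lra (0,\infty)$, set
\[ \ln_{\varphi}(r):=\int_1^r \frac{ds}{\varphi(s)}, \qquad
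 \theta_{\varphi}:=\sup_{s>0} \bigg\{ \frac{s}{\varphi(s)}
 \limsup_{\ve \downarrow 0} \frac{\varphi(s+\ve)-\varphi(s)}{\ve} \bigg\}. \]
Let $l_{\varphi}:=\inf\ln_{\varphi}$ and $L_{\varphi}:=\sup\ln_{\varphi}=:\ln_{\varphi}(\infty)$.
The inverse of $\ln_{\varphi}$, extended by $0$ and $\infty$ to the left and right of $(l_{\varphi},L_{\varphi})$,
is denoted by $\exp_{\varphi}$.
The model case is $\varphi_m(s):=s^{2-m}$, for which $\theta_{\varphi_m}=2-m$ and
\[ \ell_m(r):=\ln_{\varphi_m}(r)=N(1-r^{-1/N}), \qquad r \in (0,\infty]. \]

For $\theta \ge \theta_{\varphi}$, the continuous function $\log\varphi(s)-\theta\log s$
has nonpositive upper right derivative everywhere. Thus
\begin{equation}\label{eq:mono}
s \longmapsto s^{\theta}/\varphi(s) \quad \text{is non-decreasing for}\ \theta \ge \theta_{\varphi}.
\end{equation}
In particular, $u_{\varphi}(r):=\int_0^r \ln_{\varphi}(s) \,ds$ is a finite convex function if $\theta_{\varphi}<2$.
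Put $h_{\varphi}(r):=u_{\varphi}(r)-rL_{\varphi}$ if $L_{\varphi}<\infty$, and $h_{\varphi}:=u_{\varphi}$ otherwise.
Given $\Psi \in C(M)$, put
\[ \sigma:=\exp_{\varphi}(-\Psi), \qquad M^{\Psi}_{\varphi}:=\{ -L_{\varphi}<\Psi<-l_{\varphi} \}. \]

\begin{definition}[Admissibility]
The quadruple $(M,\omega,\varphi,\Psi)$ is \emph{admissible} if
\begin{enumerate}[({A-}1)]
\item $\varphi(1)=1$;
\item $\theta_{\varphi} \le (n+1)/n$ and $\theta_{\varphi}<3/2$;
\item $\Psi>-L_{\varphi_{2-\theta_{\varphi}}}$ on $M$, and $M^{\Psi}_{\varphi} \neq \emptyset$;
\item $h_{\varphi}(\sigma)$ and $\sigma\ln_{\varphi}(\sigma)$ belong to $L^1(M,\omega)$.
\end{enumerate}
\end{definition}

\begin{definition}[$\varphi$-relative entropy]
For an admissible quadruple and $\mu=\rho\omega+\mu^s$ in
$\cP^2(M^{\Psi}_{\varphi}):=\{ \mu \in \cP^2(M) \,|\, \mu[M^{\Psi}_{\varphi}]=1 \}$, define
\[ H_{\varphi}(\mu):=\int_M h_{\varphi}(\rho) \,d\omega-\int_M h'_{\varphi}(\sigma) \,d\mu
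 +h'_{\varphi}(\infty)\mu^s[M] \]
if both integrals converge absolutely, and $H_{\varphi}(\mu):=\infty$ otherwise.
Here $h'_{\varphi}(\infty):=\lim_{r \to \infty}h'_{\varphi}(r)$ and $\infty \cdot 0:=0$.
\end{definition}

It is convenient to use the entropy per unit mass,
\[ q_{\varphi}(r):=\int_0^1 \ln_{\varphi}(sr) \,ds, \qquad r \in (0,\infty]. \]
We have $q_{\varphi}(r)=u_{\varphi}(r)/r$ for $r<\infty$, $q_{\varphi}(\infty)=L_{\varphi}$,
and $\ln_{\varphi}(\sigma)=-\Psi$ on $M^{\Psi}_{\varphi}$.
Hence $H_{\varphi}(\mu)$ is finite if and only if $q_{\varphi}(\rho),\Psi \in L^1(M,\mu)$, and then
\begin{equation}\label{eq:H}
H_{\varphi}(\mu)=\int_M \{ q_{\varphi}(\rho)+\Psi \} \,d\mu.
\end{equation}

\begin{lemma}\label{lm:q}
Let $(M,\omega,\varphi,\Psi)$ be admissible with $\theta_{\varphi} \le 2-m$.
\begin{enumerate}[{\rm (i)}]
\item If $r,r_0,r_1 \in (0,\infty]$ and $t \in (0,1)$ satisfy $\ell_m(r) \le (1-t)\ell_m(r_0)+t\ell_m(r_1)$,
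then $q_{\varphi}(r) \le (1-t)q_{\varphi}(r_0)+tq_{\varphi}(r_1)$.
\item If $\mu \in \cP^2(M^{\Psi}_{\varphi})$ and the positive parts of $q_{\varphi}(\rho)$ and $\Psi$
are $\mu$-integrable, then $H_{\varphi}(\mu)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative of $\ln_{\varphi} \circ\, \ell_m^{-1}$ at $\ell_m(s)$ is $s^{2-m}/\varphi(s)$.
By \eqref{eq:mono} this function is increasing and convex, up to the right end point by taking limits.
The hypothesis is unchanged when $r,r_0,r_1$ are multiplied by $s>0$. Therefore
$\ln_{\varphi}(sr) \le (1-t)\ln_{\varphi}(sr_0)+t\ln_{\varphi}(sr_1)$, and we integrate over $s \in (0,1)$.

(ii) On $M^{\Psi}_{\varphi} \cap \{\rho<\infty\}$, the convexity of $u_{\varphi}$ and $u'_{\varphi}(\sigma)=-\Psi$ give
\[ u_{\varphi}(\rho)+\rho\Psi \ge u_{\varphi}(\sigma)+\sigma\Psi \ge h_{\varphi}(\sigma)-\sigma\ln_{\varphi}(\sigma), \]
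and the right hand side is $\omega$-integrable by (A-4).
On $M^{\Psi}_{\varphi} \cap \{\rho=\infty\}$ we have $q_{\varphi}(\rho)+\Psi=L_{\varphi}+\Psi>0$.
Thus the negative part of $q_{\varphi}(\rho)+\Psi$ is $\mu$-integrable.
Together with the hypothesis, this shows $q_{\varphi}(\rho),\Psi \in L^1(M,\mu)$.
\end{proof}

\section{Jacobians of smooth transports}\label{sc:Jac}

The two lemmas of this section are standard (compare \cite[Chapter~14]{Vi}, \cite{WZ}, \cite{Br}).
We include the proofs, which cover both signs of $N$.
For a smooth function $w$ on an open set $O$, $x \in O$ and $s \in \R$, put
\[ \cT_s(x):=\exp_x\big( s\nabla w(x) \big), \qquad
 \bJ_s(x):=e^{f(x)-f(\cT_s(x))} |\det D\cT_s(x)|. \]
The area formula gives $\omega[\cT_s(X)] \le \int_X \bJ_s \,d\omega$ for Borel sets $X \subset O$.
Note that $r \mapsto Nr^{1/N}$ is strictly increasing on $[0,\infty)$, with value $-\infty$ at $0$ if $N<0$.

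Fix $x$ and a parallel orthonormal frame along $\eta(s):=\cT_s(x)$.
In this frame, $D\cT_s(x)$ is the matrix $A(s)$ solving the Jacobi equation
\[ A''+RA=0, \qquad A(0)=I, \quad A'(0)=\Hess w(x), \]
where $R$ is symmetric and $\tr R=\Ric_g(\dot{\eta},\dot{\eta})$.
For a tangent vector $\bv$ and a symmetric $n \times n$ matrix $S$, set
\[ Q(\bv,S):=\Ric_{\infty}(\bv)+\tr(S^2)-\frac{(\tr S-Df(\bv))^2}{N}. \]

\begin{lemma}\label{lm:Jac}
We have $\inf_S Q(\bv,S)=\Ric_N(\bv)$.
On any interval containing $0$ where $A$ is invertible, $S:=A'A^{-1}$ is symmetric and
\[ (N\bJ_s^{1/N})'|_{s=0}=\Delta^{\omega}w(x), \qquad (N\bJ_s^{1/N})''=-\bJ_s^{1/N}Q(\dot{\eta},S). \]
\end{lemma}

\begin{proof}
Put $b:=\tr S$ and $p:=Df(\bv)$.
We have $\tr(S^2) \ge b^2/n$, with equality for scalar matrices. If $N \neq n$, then
\[ \frac{b^2}{n}-\frac{(b-p)^2}{N}=\frac{N-n}{nN}\bigg( b+\frac{np}{N-n} \bigg)^2-\frac{p^2}{N-n}, \qquad
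 \frac{N-n}{nN}>0. \]
If $N=n$, then the left hand side is $(2bp-p^2)/n$.
Taking the infimum in $b$ proves the first assertion.

Next, $S=A'A^{-1}$ and its transpose solve $S'+S^2+R=0$ with the same initial value, so they coincide.
We have $(\log\bJ_s)'=\tr S-Df(\dot{\eta})$ and $(\log\bJ_s)''=-\tr(S^2)-\Ric_{\infty}(\dot{\eta})$,
and the formulas follow.
\end{proof}

\begin{lemma}[Contact points]\label{lm:touch}
Let $\tau \in \R$ and $y \in M$, and let $x \in O$ be a local minimizer of $\tau w+d(\cdot,y)^2/2$.
Then $(\cT_{s\tau}(x))_{s \in [0,1]}$ is a minimal geodesic from $x$ to $y$.
If $\Ric_N \ge 0$ along it, then
\[ N\bJ_{\tau}(x)^{1/N} \le N+\tau\Delta^{\omega}w(x). \]
\end{lemma}

\begin{proof}
Replacing $w$ with $\tau w$, we may assume $\tau=1$.
Any minimal geodesic $\eta$ from $x$ to $y$ minimizes $w(\xi(0))+\frac{1}{2}\int_0^1 |\dot{\xi}|^2 \,ds$
among curves $\xi$ starting near $x$ and ending at $y$.
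The first variation gives $\dot{\eta}(0)=\nabla w(x)$, that is, $\eta(s)=\cT_s(x)$.
The second variation shows that the form
\[ \mathcal{I}(Z,Y):=\Hess w\big( Z(0),Y(0) \big)
 +\int_0^1 \{ \langle Z',Y' \rangle-\langle RZ,Y \rangle \} \,ds \]
is positive semi-definite on continuous, piecewise smooth fields vanishing at $s=1$.

Suppose $A(s_0)e=0$ for some $s_0 \in (0,1)$ and a vector $e$.
Let $Z:=Ae$ on $[0,s_0]$ and $Z:=0$ on $[s_0,1]$.
Integration by parts gives $\mathcal{I}(Z,Y)=\langle A'(s_0)e,Y(s_0) \rangle$.
In particular $\mathcal{I}(Z,Z)=0$, and hence $\mathcal{I}(Z,\cdot)=0$ by semi-definiteness.
Thus $A'(s_0)e=0$, so that $Ae \equiv 0$ and $e=0$.
Therefore $A$ is invertible on $[0,1)$.
By Lemma~\ref{lm:Jac}, $N\bJ_s^{1/N}$ is concave there and so is at most $N+s\Delta^{\omega}w(x)$.
Let $s \uparrow 1$.
\end{proof}

\section{Density estimate}\label{sc:dens}

The following theorem is the core of the article.
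The measures in it need not be absolutely continuous.

\begin{theorem}[Density estimate]\label{th:dens}
Let $\Ric_N \ge 0$ on an open set $U$, and let $\Pi$ be an optimal plan between
$\mu_0,\mu_1 \in \cP^2(M)$ concentrated on geodesics contained in $U$.
Denote by $\rho_t$ the density of $\mu_t=(\ev_t)_{\sharp}\Pi$.
Then, for each $t \in (0,1)$ and $\Pi$-a.e.\ $\gamma$,
\begin{equation}\label{eq:dens}
\ell_m\big( \rho_t(\gamma(t)) \big) \le (1-t)\ell_m\big( \rho_0(\gamma(0)) \big)+t\ell_m\big( \rho_1(\gamma(1)) \big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1 (paraboloids).}
By Theorem~\ref{th:Kan}, $\Pi$ is concentrated on a Borel set $G$ of geodesics in $U$ satisfying
$\psi_0(\gamma(0))+\psi_1(\gamma(1))=d(\gamma(0),\gamma(1))^2/2$.
For $\gamma \in G$, put
\[ a^+_{\gamma}(x):=\frac{d(\gamma(0),x)^2}{2t}-\psi_0\big( \gamma(0) \big), \qquad
 a^-_{\gamma}(x):=\psi_1\big( \gamma(1) \big)-\frac{d(x,\gamma(1))^2}{2(1-t)}. \]
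For $\gamma,\eta \in G$ and $x \in M$, we have
\begin{equation}\label{eq:tri}
\psi_0\big( \gamma(0) \big)+\psi_1\big( \eta(1) \big) \le \frac{d(\gamma(0),\eta(1))^2}{2}
 \le \frac{d(\gamma(0),x)^2}{2t}+\frac{d(x,\eta(1))^2}{2(1-t)}.
\end{equation}
Thus $a^-_{\eta} \le a^+_{\gamma}$ on $M$, while $a^-_{\gamma}=a^+_{\gamma}$ at $\gamma(t)$.

It follows that $\ev_t$ is injective on $G$.
Indeed, if $\gamma(t)=\eta(t)=x$, then
$a^+_{\gamma}=a^-_{\gamma} \le a^+_{\eta}=a^-_{\eta}$ at $x$, so that equality holds throughout \eqref{eq:tri}.
The curve formed by $\gamma|_{[0,t]}$ and $\eta|_{[t,1]}$ then minimizes the energy and is a geodesic.
Hence $\dot{\gamma}(t)=\dot{\eta}(t)$ and $\gamma=\eta$.
\smallskip

\emph{Step 2 (localization).}
Suppose that \eqref{eq:dens} fails on a set of positive measure.
Approximating the three densities by rational numbers and using inner regularity, we find
$\alpha,\beta \in (0,\infty]$, $\kappa \in (0,\infty)$ and a compact set $E \subset G$ with $\Pi[E]>0$ such that
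\begin{gather}
\ell_m(\kappa)>(1-t)\ell_m(\alpha)+t\ell_m(\beta), \label{eq:kappa}\\
\rho_0 \le \alpha \ \text{on}\ E_0, \qquad \rho_1 \le \beta \ \text{on}\ E_1, \qquad
 \rho_t>\kappa \ \text{on}\ E_t. \nonumber
\end{gather}
If $N<0$, then $\alpha$ and $\beta$ are finite by \eqref{eq:kappa}.

Take $\bar{\gamma}$ in the support of $\Pi|_E$.
Its restrictions to $[0,t]$ and $[t,1]$ are the only minimal geodesics between their ends.
By compactness there is thus $\delta>0$ such that every minimal geodesic from $B(\bar{\gamma}(t),\delta)$ to
$B(\bar{\gamma}(0),\delta) \cup B(\bar{\gamma}(1),\delta)$ lies in $U$,
and such that $B(\bar{\gamma}(t),\delta)$ is a coordinate chart.
We replace $E$ with its intersection with the closed $(\delta/2)$-ball around $\bar{\gamma}$.

By Step~1, $\Pi[E]=\mu_t[E_t]$, and this positive number exceeds $\kappa\,\omega[E_t]$
because $\rho_t>\kappa$ on $E_t$.
Hence there is an open set $O \supset E_t$ with smooth boundary,
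relatively compact in $B(\bar{\gamma}(t),\delta)$, such that
\begin{equation}\label{eq:O}
\Pi[E]>\kappa\,\omega[O].
\end{equation}
(Take a regular superlevel set of a smooth cut-off function for $E_t$.)
\smallskip

\emph{Step 3 (the Dirichlet problem).}
The inequality \eqref{eq:kappa} is equivalent to
$N<(1-t)N(\kappa/\alpha)^{1/N}+tN(\kappa/\beta)^{1/N}$.
We can therefore choose $c \in \R$ with
\begin{equation}\label{eq:c}
N-tc<N(\kappa/\alpha)^{1/N}, \qquad N+(1-t)c<N(\kappa/\beta)^{1/N}.
\end{equation}
Put $a:=\inf_{\gamma \in E}a^+_{\gamma}$.
By Step~1, for every $\gamma \in E$,
\[ a^-_{\gamma} \le a \le a^+_{\gamma} \quad \text{on}\ M, \qquad \text{with equalities at}\ \gamma(t). \]
The function $a$ is locally Lipschitz since $E_0$ is bounded.
Theorem~\ref{th:Dir} provides $w$ with $\Delta^{\omega}w=c$ in $O$ and $w=a$ on $\del O$. Set
\[ O^+:=O \cap \{w \ge a\}, \qquad O^-:=O \cap \{w<a\}, \qquad
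 E^{\pm}:=\{ \gamma \in E \,|\, \gamma(t) \in O^{\pm} \}. \]

\emph{Step 4 (touching).}
Let $\gamma \in E^+$.
The function $a^+_{\gamma}-w$ is nonnegative on $\del O$ and nonpositive at $\gamma(t) \in O$.
Its minimum over $\overline{O}$ is therefore attained at some $x \in O$,
and $w(x) \ge a^+_{\gamma}(x) \ge a(x)$, that is, $x \in O^+$.
Lemma~\ref{lm:touch} with $\tau=-t$ and \eqref{eq:c} give
\[ \gamma(0)=\cT_{-t}(x), \qquad \bJ_{-t}(x)<\kappa/\alpha. \]
If $\alpha=\infty$, this shows that $E^+$ is empty.
Otherwise $E^+_0$ is contained in the image of $O^+ \cap \{\bJ_{-t}<\kappa/\alpha\}$ under $\cT_{-t}$, and
\[ \Pi[E^+] \le \mu_0[E^+_0] \le \alpha\,\omega[E^+_0] \le \kappa\,\omega[O^+]. \]

Now let $\gamma \in E^-$.
The function $w-a^-_{\gamma}$ is nonnegative on $\del O$ and negative at $\gamma(t)$.
It attains its minimum at some $x \in O$ with $w(x)<a^-_{\gamma}(x) \le a(x)$, that is, $x \in O^-$.
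Lemma~\ref{lm:touch} with $\tau=1-t$ and \eqref{eq:c} give $\gamma(1)=\cT_{1-t}(x)$ and $\bJ_{1-t}(x)<\kappa/\beta$.
As before, we obtain $\Pi[E^-] \le \kappa\,\omega[O^-]$.
(The sets $E^+_0$ and $E^-_1$ are $\sigma$-compact, hence measurable.)

Adding the two estimates yields $\Pi[E] \le \kappa\,\omega[O]$, which contradicts \eqref{eq:O}.
\end{proof}

\section{Displacement convexity of $H_{\varphi}$}\label{sc:main}

We say that $H_{\varphi}$ is \emph{displacement $K$-convex} if the following holds.
Let $\mu_0,\mu_1 \in \cP^2(M^{\Psi}_{\varphi})$ be such that any two points
$x_i \in \supp\mu_i \cap M^{\Psi}_{\varphi}$ $(i=0,1)$ are joined by some minimal geodesic lying in $M^{\Psi}_{\varphi}$.
Then there is a minimal geodesic $(\mu_t)_{t \in [0,1]} \subset \cP^2(M^{\Psi}_{\varphi})$ between them with
\begin{equation}\label{eq:conv}
H_{\varphi}(\mu_t) \le (1-t)H_{\varphi}(\mu_0)+tH_{\varphi}(\mu_1)-\frac{K}{2}(1-t)tW_2(\mu_0,\mu_1)^2
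\end{equation}
for all $t \in [0,1]$.

\begin{theorem}[{Ohta--Takatsu \cite[Theorem~5.7]{OT2}}]\label{th:main}
Let $K \in \R$, $N \in \R \setminus (-1,n)$ and $m=(N-1)/N$, and let $(M,\omega,\varphi_m,\Psi)$ be admissible.
Then the following are equivalent.
\begin{enumerate}[{\rm (A)}]
\item Both $\Ric_N \ge 0$ and $\Hess\Psi \ge K$ hold on $M^{\Psi}_{\varphi_m}$.
\item $H_{\varphi_m}$ is displacement $K$-convex.
\item $H_{\varphi}$ is displacement $K$-convex for every $\varphi$ such that
$\theta_{\varphi} \le 2-m$ and $(M,\omega,\varphi,\Psi)$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
(C) $\Rightarrow$ (B): Take $\varphi=\varphi_m$.
\smallskip

(A) $\Rightarrow$ (C):
By \eqref{eq:mono} and (A-1), we have $\varphi \ge \varphi_m$ on $(0,1]$ and hence $l_{\varphi} \ge l_{\varphi_m}$.
Since $\Psi>-L_{\varphi_m}$ on $M$, the open set $U:=M^{\Psi}_{\varphi}$ is contained in $M^{\Psi}_{\varphi_m}$.

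The minimal geodesics lying in $U$ form an open, hence $\sigma$-compact, subset of $\Gamma(M)$.
By hypothesis, its image under $\ev_0 \times \ev_1$ carries every coupling of $\mu_0$ and $\mu_1$.
Pushing an optimal coupling forward by a Borel right inverse, we obtain an optimal plan $\Pi$
concentrated on geodesics in $U$.
Put $\mu_t:=(\ev_t)_{\sharp}\Pi$.

We may assume that $t \in (0,1)$ and that $H_{\varphi}(\mu_0)$ and $H_{\varphi}(\mu_1)$ are finite.
Theorem~\ref{th:dens} and Lemma~\ref{lm:q}(i) give, for $\Pi$-a.e.\ $\gamma$,
\begin{equation}\label{eq:q}
q_{\varphi}\big( \rho_t(\gamma(t)) \big)
 \le (1-t)q_{\varphi}\big( \rho_0(\gamma(0)) \big)+tq_{\varphi}\big( \rho_1(\gamma(1)) \big),
\end{equation}
and \eqref{eq:Psi} holds as well.
The right hand sides of both inequalities are $\Pi$-integrable,
so that $H_{\varphi}(\mu_t)$ is finite by Lemma~\ref{lm:q}(ii).
In view of \eqref{eq:H}, integrating the sum of \eqref{eq:q} and \eqref{eq:Psi} gives \eqref{eq:conv}.
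\smallskip

(B) $\Rightarrow$ (A):
As in \cite{St1} and \cite{OT1}, we test the convexity on short transports
and use the different scalings of the two terms of the entropy.
Fix $z \in M^{\Psi}_{\varphi_m}$, $\bv \in T_zM$ and a symmetric matrix $S$.
Choose $\delta>0$ such that $5\delta$ is less than the injectivity radius at $z$ and
$B(z,5\delta) \subset M^{\Psi}_{\varphi_m}$.
Take $w \in C_c^{\infty}(B(z,\delta))$ with $\nabla w(z)=\bv$ and $\Hess w(z)=S$, extended by zero to $M$.
The maps $\cT_s$ are the identity outside $B(z,\delta)$ and tend to the identity in $C^1$ as $s \to 0$.
Hence $\cT_{\pm\tau}$ are diffeomorphisms of $M$ preserving $B(z,\delta)$ for all small $\tau>0$. Fix such a $\tau$.

Given $r>0$ and small $\ve \in (0,\delta)$, let $\mu=\rho\omega$ be the probability measure whose density is
$r$ on $B(z,\ve)$, a positive constant on $B(z,2\delta) \setminus B(z,\delta)$, and zero elsewhere.
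Put $\mu_{\pm}:=(\cT_{\pm\tau})_{\sharp}\mu$.
Minimal geodesics between their supports stay in $B(z,5\delta)$, so (B) applies to this pair.

We first show that $\mu$ is the only midpoint of $\mu_-$ and $\mu_+$ (compare \cite[Theorem~13.5]{Vi}).
For each $y \in M$, the function $\pm\tau w+d(\cdot,y)^2/2$ attains its minimum.
By Lemma~\ref{lm:touch}, the minimizer can only be $x=\cT_{\pm\tau}^{-1}(y)$, and $d(x,y)=\tau|\nabla w(x)|$.
Integrating against an optimal coupling of any $\tilde{\mu} \in \cP^2(M)$ and $\mu_{\pm}$, we find
\[ \frac{1}{2}W_2(\tilde{\mu},\mu_{\pm})^2 \pm \tau\int_M w \,d\tilde{\mu}
 \ge \int_M \bigg( \frac{\tau^2}{2}|\nabla w|^2 \pm \tau w \bigg) \,d\mu, \]
with equality only if $\tilde{\mu}=\mu$.
If $\tilde{\mu}$ is a midpoint, then the sum of these two inequalities reads
$W_2(\mu_-,\mu_+)^2 \ge 4\tau^2\int_M |\nabla w|^2 \,d\mu$.
The coupling $(\cT_{-\tau} \times \cT_{\tau})_{\sharp}\mu$ gives the reverse inequality.
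Thus equality holds and $\tilde{\mu}=\mu$, and (B) at $t=1/2$ becomes
\begin{equation}\label{eq:mid}
H_{\varphi_m}(\mu_+)+H_{\varphi_m}(\mu_-)-2H_{\varphi_m}(\mu) \ge K\tau^2\int_M |\nabla w|^2 \,d\mu.
\end{equation}

Since $q_{\varphi_m}(\rho)=N-(N/m)\rho^{-1/N}$, \eqref{eq:H} and the change of variables for diffeomorphisms give
\[ H_{\varphi_m}\big( (\cT_s)_{\sharp}\mu \big)
 =N+\int_M \bigg\{ -\frac{\rho^{-1/N}}{m}N\bJ_s^{1/N}+\Psi \circ \cT_s \bigg\} \,d\mu,
 \qquad s=0,\pm\tau. \]
The mass outside $B(z,\ve)$ does not move and contributes nothing to \eqref{eq:mid}.
We divide \eqref{eq:mid} by $r\,\omega[B(z,\ve)]$ and let $\ve \downarrow 0$ to obtain
\begin{align*}
&-\frac{r^{-1/N}}{m}\big\{ N\bJ_{\tau}(z)^{1/N}+N\bJ_{-\tau}(z)^{1/N}-2N \big\} \\
&\qquad +\big\{ \Psi(\exp_z(\tau\bv))+\Psi(\exp_z(-\tau\bv))-2\Psi(z)-K\tau^2|\bv|^2 \big\} \ge 0.
\end{align*}
As $r^{-1/N}$ takes all positive values, the first bracket is nonpositive and the second is nonnegative,
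for all small $\tau$.

The first fact means $(N\bJ_s(z)^{1/N})''|_{s=0} \le 0$, so that $Q(\bv,S) \ge 0$ by Lemma~\ref{lm:Jac}.
Taking the infimum in $S$ gives $\Ric_N(\bv) \ge 0$.
For the second, let $\gamma:[0,1] \lra M^{\Psi}_{\varphi_m}$ be a minimal geodesic,
and let $F$ be the left hand side of \eqref{eq:Psi} minus its right hand side.
Then $F$ is continuous, $F(0)=F(1)=0$, and $F(t+\tau)+F(t-\tau) \ge 2F(t)$ for each $t \in (0,1)$ and all small $\tau$.
If $\max F>0$, the last inequality would fail at the smallest maximizer of $F$.
Hence $F \le 0$, that is, $\Hess\Psi \ge K$ on $M^{\Psi}_{\varphi_m}$.
\end{proof}

\begin{remark}
The proof of (A) $\Rightarrow$ (C) gives \eqref{eq:conv} along \emph{every} optimal plan
concentrated on geodesics in $M^{\Psi}_{\varphi}$.
When $\mu_0$ and $\mu_1$ have singular parts, there may be many such plans.
\end{remark}

{\small
\begin{thebibliography}{CMS}

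\bibitem[Br]{Br}
S.~Brendle, Sobolev inequalities in manifolds with nonnegative curvature,
Comm.\ Pure Appl.\ Math.\ {\bf 76} (2023), 2192--2218.

\bibitem[Ca1]{Ca1}
X.~Cabr\'e, Nondivergent elliptic equations on manifolds with nonnegative curvature,
Comm.\ Pure Appl.\ Math.\ {\bf 50} (1997), 623--665.

\bibitem[Ca2]{Ca2}
X.~Cabr\'e, Elliptic PDE's in probability and geometry: symmetry and regularity of solutions,
Discrete Contin.\ Dyn.\ Syst.\ {\bf 20} (2008), 425--457.

\bibitem[CMS]{CMS}
D.~Cordero-Erausquin, R.~J.~McCann and M.~Schmuckenschl\"ager,
A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb,
Invent.\ Math.\ {\bf 146} (2001), 219--257.

\bibitem[DS]{DS}
S.~Daneri and G.~Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance,
SIAM J.\ Math.\ Anal.\ {\bf 40} (2008), 1104--1122.

\bibitem[FM]{FM}
H.~Federer and A.~P.~Morse, Some properties of measurable functions,
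Bull.\ Amer.\ Math.\ Soc.\ {\bf 49} (1943), 270--277.

\bibitem[FG]{FG}
A.~Figalli and N.~Gigli, Local semiconvexity of Kantorovich potentials on non-compact manifolds,
ESAIM Control Optim.\ Calc.\ Var.\ {\bf 17} (2011), 648--653.

\bibitem[GT]{GT}
D.~Gilbarg and N.~S.~Trudinger, Elliptic partial differential equations of second order,
Springer-Verlag, Berlin, 2001.

\bibitem[Ha]{Ha}
B.-X.~Han, ABP estimate on metric measure spaces via optimal transport, arXiv:2408.10725.

\bibitem[LV]{LV}
J.~Lott and C.~Villani, Ricci curvature for metric-measure spaces via optimal transport,
Ann.\ of Math.\ {\bf 169} (2009), 903--991.

\bibitem[MPR]{MPR}
M.~Magnabosco, L.~Portinale and T.~Rossi,
The strong Brunn--Minkowski inequality and its equivalence with the CD condition, arXiv:2210.01494.

\bibitem[Mc1]{Mc1}
R.~J.~McCann, A convexity principle for interacting gases, Adv.\ Math.\ {\bf 128} (1997), 153--179.

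\bibitem[Mc2]{Mc2}
R.~J.~McCann, Polar factorization of maps on Riemannian manifolds,
Geom.\ Funct.\ Anal.\ {\bf 11} (2001), 589--608.

\bibitem[Oh]{Oh}
S.~Ohta, $(K,N)$-convexity and the curvature-dimension condition for negative $N$,
J.\ Geom.\ Anal.\ {\bf 26} (2016), 2067--2096.

\bibitem[OT1]{OT1}
S.~Ohta and A.~Takatsu, Displacement convexity of generalized relative entropies,
Adv.\ Math.\ {\bf 228} (2011), 1742--1787.

\bibitem[OT2]{OT2}
S.~Ohta and A.~Takatsu, Displacement convexity of generalized relative entropies.~II,
Comm.\ Anal.\ Geom.\ {\bf 21} (2013), 687--785; arXiv:1112.5554.

\bibitem[OW]{OW}
F.~Otto and M.~Westdickenberg, Eulerian calculus for the contraction in the Wasserstein distance,
SIAM J.\ Math.\ Anal.\ {\bf 37} (2005), 1227--1255.

\bibitem[vRS]{vRS}
M.-K.~von Renesse and K.-T.~Sturm, Transport inequalities, gradient estimates, entropy and Ricci curvature,
Comm.\ Pure Appl.\ Math.\ {\bf 58} (2005), 923--940.

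\bibitem[St1]{St1}
K.-T.~Sturm, Convex functionals of probability measures and nonlinear diffusions on manifolds,
J.\ Math.\ Pures Appl.\ {\bf 84} (2005), 149--168.

\bibitem[St2]{St2}
K.-T.~Sturm, On the geometry of metric measure spaces.~II, Acta Math.\ {\bf 196} (2006), 133--177.

\bibitem[Vi]{Vi}
C.~Villani, Optimal transport, old and new, Springer-Verlag, Berlin, 2009.

\bibitem[WZ]{WZ}
Y.~Wang and X.~Zhang, Measure estimates, Harnack inequalities and Ricci lower bound, arXiv:1102.5567.

\end{thebibliography}
}

\end{document}
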